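\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\uL}{u_{\rm L}}
\newcommand{\QL}{Q_{\rm L}}
\newcommand{\TL}{T_{\rm L}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\eqdef}{\overset{\rm def}{=}}
\newcommand{\andf}{\quad\hbox{and}\quad}

\begin{document}

\title[The life span of (NS) by a single energy estimate]
{The Chemin--Gallagher bound on the life span of Navier--Stokes solutions by a single energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chemin and Gallagher bounded from below the life span of a regular solution of the three dimensional Navier--Stokes system in terms of nonlinear functions of its initial data. We give a short proof of their theorem. One differential inequality, for a weighted $H^1$ norm in which the horizontal derivatives carry an arbitrarily small coefficient, replaces the three successive energy estimates of the original argument. The proof gives an explicit constant and also improves the exponential factor in the bound.
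\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the main theorem of J.-Y. Chemin and I. Gallagher in~\cite{CG}, which is a lower bound on the time during which a viscous incompressible flow in~$\R^3$ stays smooth. As in that work, the initial data is \emph{regular}: it is a divergence free vector field which lies in~$H^k(\R^3)$ for every~$k\geq0$.

With $\PP$ the orthogonal projector of~$L^2$ onto divergence free fields, the Navier--Stokes system reads
\[
(NS)\qquad \partial_t u-\Delta u+\PP(u\cdot\nabla u)=0\,,\qquad \dive u=0\,,\qquad u_{|t=0}=u_0\,.
\]
Two of its features will be used. The first is that, for any $\lambda>0$, the map
\begin{equation}\label{scaling}
u(t,x)\longmapsto \lambda u(\lambda^2t,\lambda x)
\end{equation}
sends solutions to solutions. The second is the skew-symmetry behind the energy law: for regular fields $a$, $b$ and $c$,
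\begin{equation}\label{skew}
(a\cdot\nabla b\,|\,c)_{L^2}=-(a\cdot\nabla c\,|\,b)_{L^2}\,.
\end{equation}

The only result on $(NS)$ that we take from the literature is the classical local theory, which goes back to J. Leray~\cite{Leray} (see also~\cite[Chapters 6 and 7]{RRS}).

\begin{prop}\label{leray}
A regular initial data~$u_0$ generates a unique maximal solution of~$(NS)$ belonging to $C^1([0,T^*[\,;H^k)$ for every~$k$. If its life span $T^*=T^*(u_0)$ is finite, then $\|\nabla u(t)\|_{L^2}$ is unbounded on~$[0,T^*[$.
\end{prop}

The fixed point method bounds $T^*$ from below by a negative power of a norm of~$u_0$, and gives $T^*=\infty$ when a suitable scale-invariant norm is small~\cite{FK,KT}. The bound of~\cite{CG} takes into account, in addition, the size of the nonlinear term along the heat flow. Let
\[
\uL(t)\eqdef e^{t\Delta}u_0\,,\qquad F\eqdef-\PP(\uL\cdot\nabla\uL)\andf w\eqdef u-\uL\,.
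\]
The field $w$ is called the fluctuation. The data is measured by the two Besov quantities
\begin{align*}
A&\eqdef\|\partial_3u_0\|_{\dot B^{-\frac32}_{\infty,\infty}}=\sup_{t>0}t^{\frac34}\|\partial_3\uL(t)\|_{L^\infty}\,,\\
B&\eqdef\|u_0\|^2_{\dot B^{-1}_{\infty,2}}=\int_0^\infty\|\uL(t)\|_{L^\infty}^2\,dt\,,
\end{align*}
and by the two nonlinear quantities
\[
\QL^0\eqdef\int_0^\infty t^{\frac12}\|F(t)\|_{L^2}^2\,dt\andf
\QL^1\eqdef\int_0^\infty t^{\frac32}\|\partial_3^2F(t)\|_{L^2}^2\,dt\,.
\]
All four are finite, because $\|\nabla^k\uL(t)\|_{L^2}$ and $(1+t)^{\frac34}\|\nabla^k\uL(t)\|_{L^\infty}$ are $O((1+t)^{-\frac k2})$. If $\QL^0=0$, then $F=0$ and $\uL$ itself is a global solution of~$(NS)$. So we assume from now on that~$\QL^0>0$.

Our proof rests on one unknown. For $\e$ in $]0,1]$, set
\[
\nabla_\e=(D_1,D_2,D_3)\eqdef(\e\partial_1,\e\partial_2,\partial_3)\,,\qquad \Delta_\e\eqdef D_1^2+D_2^2+D_3^2\,,
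\]
and
\[
W=(W_0,W_1,W_2,W_3)\eqdef\bigl(t^{-\frac14}w,\ \e\partial_1w,\ \e\partial_2w,\ \partial_3w\bigr)\,.
\]
For $t>0$, the quantity $\|W(t)\|_{L^2}$ is equivalent to the $H^1$ norm of~$w(t)$. Nevertheless it obeys an inequality whose constants do not depend on~$\e$.

\begin{prop}\label{energy}
At every time $t$ in $]0,T^*[$ at which
\begin{equation}\label{hyp}
t^{\frac32}\|\nabla_\e\uL\|_{L^\infty}^2\leq\frac1{32}\andf t^{\frac14}\|W\|_{L^2}^2\leq\frac1{16}\,,
\end{equation}
one has
\begin{equation}\label{ode}
\frac d{dt}\|W\|_{L^2}^2\leq\|\uL\|_{L^\infty}^2\|W\|_{L^2}^2+8\,t^{\frac12}\|F\|_{L^2}^2+8\,t^{\frac32}\|\Delta_\e F\|_{L^2}^2\,.
\end{equation}
\end{prop}

Integrating this inequality gives Theorem~1.3 of~\cite{CG}, with an explicit constant.

\begin{theo}[Chemin--Gallagher]\label{main}
Let $C=2^{-48}$. For every regular initial data,
\[
T^*(u_0)>\TL(u_0)\eqdef C\,(\QL^0)^{-2}\Bigl(A^2\QL^0+\sqrt{\QL^0\QL^1}\Bigr)^{-2}e^{-4B}\,.
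\]
\end{theo}

The proof in~\cite{CG} has three stages: a time-weighted energy estimate on~$w$; an energy estimate on~$\partial_3w$, into which the first one is inserted and which is closed by a bootstrap; and an energy estimate on the horizontal derivatives of~$u$, which uses a further anisotropic inequality and the energy law for~$u$. The argument given in Section~\ref{proofmain} is shorter for two reasons.
\begin{itemize}
\item Once the scale is fixed by~\eqref{scaling}, the dissipation of $t^{-\frac14}w$ absorbs the bad terms in the equation on $\partial_3w$ at each instant. No intermediate time-integrated bound is needed.
\item The horizontal derivatives are carried along at no cost, since $\e$ may be taken as small as we please. The bound on~$W$ is then already an $H^1$ bound, and the third stage disappears.
\end{itemize}

Several ingredients are taken from~\cite{CG}: the weight $t^{-\frac14}$ on the fluctuation (inspired there by J.-Y. Chemin and F. Planchon~\cite{CP}), the use of the term $t^{-\frac32}\|w\|_{L^2}^2$ that this weight produces, and the anisotropic treatment of the cubic term. All of them are proved below. Energy estimates involving only vertical derivatives are classical, see for instance~\cite{CDGG}. The closest one to ours that we know is that of M. Paicu and P. Zhang~\cite[Section~2]{PZ}, who estimate the fluctuation and its vertical derivative together, without time weight or horizontal derivatives, in order to treat a large vertical viscosity. Gradients with unequal weights are also common when the equation contains a parameter, as in~\cite{LZ1}; here $\e$ is purely auxiliary. For related statements, see~\cite{LZZ} on the life span for anisotropic viscosity, and~\cite{LZ2} on global solutions when $\partial_3u_0$ is small.

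In the arXiv version of~\cite{CG}, whose numbering we follow, a factor $e^{2B}$ is dropped in the bootstrap of Section~4.3.1, and keeping it leads to $e^{-8B}$. The present proof gives the stated factor $e^{-4B}$. In fact it allows any exponent larger than~$2$, as we check in Section~\ref{proofexp}.

\begin{theo}\label{exponent}
For $\delta$ in $]0,1/4]$ and for every regular initial data,
\[
T^*(u_0)>2^{-28}\delta^{10}\,(\QL^0)^{-2}\Bigl(A^2\QL^0+\sqrt{\QL^0\QL^1}\Bigr)^{-2}\exp\Bigl(-\frac{2B}{1-2\delta}\Bigr)\,.
\]
\end{theo}

Throughout, $|\cdot|$ is the Euclidean norm of a vector, of a matrix or of a finite family of these, and Lebesgue norms are computed with it. We write $(\cdot\,|\,\cdot)$ for the scalar product of~$L^2(\R^3)$.

\section{Proof of Theorem~\ref{main}}\label{proofmain}

We prove Proposition~\ref{energy} in Section~\ref{proofenergy} and integrate it in Section~\ref{end}. Apart from the Cauchy--Schwarz inequality, the only functional inequality needed is
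\begin{equation}\label{aniso}
\int_{\R^3}|a|\,|b|^2\,dx\leq\|a\|_{L^2}^{\frac12}\|\partial_3a\|_{L^2}^{\frac12}\|b\|_{L^2}\|\nabla b\|_{L^2}\,.
\end{equation}
Its elementary proof is given in the Appendix.

\subsection{The weighted energy estimate: proof of Proposition~\ref{energy}}\label{proofenergy}
The fluctuation solves
\[
\partial_tw-\Delta w+\PP(u\cdot\nabla w+w\cdot\nabla\uL)=F\,.
\]
Multiplying by $t^{-\frac14}$, or applying $D_j$, we see that the four divergence free fields $W_j$ solve one and the same linear equation
\[
\partial_tW_j-\Delta W_j+\PP(u\cdot\nabla W_j+W_j\cdot\nabla\uL)=G_j\,,
\]
where $G_0=t^{-\frac14}F-\frac1{4t}W_0$ and, for $j=1,2,3$,
\[
G_j=D_jF-\PP\bigl(D_j\uL\cdot\nabla w+w\cdot\nabla D_j\uL+W_j\cdot\nabla w\bigr)\,.
\]
Take the scalar product with~$W_j$ and sum over~$j$. By~\eqref{skew}, the transport term vanishes and
\begin{equation}\label{identity}
\frac12\frac d{dt}\|W\|_{L^2}^2+\|\nabla W\|_{L^2}^2+\frac14t^{-\frac32}\|w\|_{L^2}^2=I_1+I_2+I_3+I_4\,,
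\end{equation}
with
\begin{align*}
I_1&=\sum_{j=0}^3(W_j\cdot\nabla W_j\,|\,\uL)\,,&
I_2&=\sum_{j=1}^3\bigl[(D_j\uL\cdot\nabla W_j\,|\,w)+(w\cdot\nabla W_j\,|\,D_j\uL)\bigr]\,,\\
I_3&=-\sum_{j=1}^3(W_j\cdot\nabla w\,|\,W_j)\,,&
I_4&=\bigl(t^{-\frac12}F-\Delta_\e F\,\big|\,w\bigr)\,.
\end{align*}
The Cauchy--Schwarz inequality and the first condition in~\eqref{hyp} give
\begin{align*}
I_1&\leq\|\uL\|_{L^\infty}\|W\|_{L^2}\|\nabla W\|_{L^2}
\leq\tfrac12\|\nabla W\|_{L^2}^2+\tfrac12\|\uL\|_{L^\infty}^2\|W\|_{L^2}^2\,,\\
I_2&\leq2\|\nabla_\e\uL\|_{L^\infty}\|w\|_{L^2}\|\nabla W\|_{L^2}
\leq\tfrac14\|\nabla W\|_{L^2}^2+\tfrac18t^{-\frac32}\|w\|_{L^2}^2\,,\\
I_4&\leq\bigl(t^{\frac14}\|F\|_{L^2}+t^{\frac34}\|\Delta_\e F\|_{L^2}\bigr)\,t^{-\frac34}\|w\|_{L^2}\\
&\leq\tfrac18t^{-\frac32}\|w\|_{L^2}^2+4t^{\frac12}\|F\|_{L^2}^2+4t^{\frac32}\|\Delta_\e F\|_{L^2}^2\,.
\end{align*}
For the cubic term, apply~\eqref{aniso} with $a=\nabla w$ and $b=W$. As $\nabla w=t^{\frac14}\nabla W_0$ and $\partial_3\nabla w=\nabla W_3$, no negative power of~$\e$ appears, and the second condition in~\eqref{hyp} gives
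\[
I_3\leq\int_{\R^3}|\nabla w|\,|W|^2\,dx\leq t^{\frac18}\|W\|_{L^2}\|\nabla W\|_{L^2}^2\leq\tfrac14\|\nabla W\|_{L^2}^2\,.
\]
When the four bounds are inserted in~\eqref{identity}, the terms in $\|\nabla W\|_{L^2}^2$ and in $t^{-\frac32}\|w\|_{L^2}^2$ cancel. What remains is~\eqref{ode}. \qed

\subsection{End of the proof of Theorem~\ref{main}}\label{end}
Under~\eqref{scaling}, the quantities $B$ and $\QL^0$ are unchanged, $A^2$ and $(\QL^1)^{\frac12}$ are multiplied by~$\lambda$, and both $T^*$ and $\TL$ are multiplied by~$\lambda^{-2}$. Moreover $A>0$, since a nonzero field of $L^2$ cannot be independent of~$x_3$. We may therefore assume that
\[
A^2+\sqrt{\QL^1/\QL^0}=\frac1{64}\,,\quad\hbox{which gives}\quad \TL^{\frac14}\,\QL^0\,e^B=2^{-9}\,.
\]
In particular $A^2<1/32$ and $\QL^1<\QL^0$. On the bounded interval $[0,\TL]$, the fields $\uL$ and $F$ are bounded in every~$H^k$, so $\nabla_\e\uL\to(0,0,\partial_3\uL)$ in $L^\infty$ and $\Delta_\e F\to\partial_3^2F$ in~$L^2$, uniformly in time, as $\e\to0$. Hence we can fix $\e$ in $]0,1]$ such that
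\[
\sup_{0<t\leq\TL}t^{\frac32}\|\nabla_\e\uL(t)\|_{L^\infty}^2\leq\frac1{32}\andf
\int_0^{\TL}t^{\frac32}\|\Delta_\e F(t)\|_{L^2}^2\,dt\leq\QL^0\,.
\]

Suppose that $T^*\leq\TL$. Since $w$ is $C^1$ with values in $H^1$ and $w(0)=0$, the function $\|W\|_{L^2}^2$ extends continuously to $[0,T^*[$, with value~$0$ at $t=0$. On any interval $[0,T]\subset[0,T^*[$ on which $t^{\frac14}\|W\|_{L^2}^2\leq1/16$, Proposition~\ref{energy} and Gronwall's lemma yield
\[
\|W(t)\|_{L^2}^2\leq16\,\QL^0\,e^B\,,\quad\hbox{hence}\quad
t^{\frac14}\|W(t)\|_{L^2}^2\leq16\cdot2^{-9}=\frac1{32}\,.
\]
By continuity, $t^{\frac14}\|W\|_{L^2}^2$ never reaches $1/16$, so these bounds hold on all of $[0,T^*[$. On that interval,
\[
\|\nabla u(t)\|_{L^2}\leq\|\nabla\uL(t)\|_{L^2}+\e^{-1}\|W(t)\|_{L^2}\leq\|\nabla u_0\|_{L^2}+4\e^{-1}(\QL^0e^B)^{\frac12}\,.
\]
This contradicts Proposition~\ref{leray}. Thus $T^*>\TL$. \qed

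\section{The exponential factor: proof of Theorem~\ref{exponent}}\label{proofexp}

It is enough to share the dissipation differently between $I_1$, $I_2$ and~$I_3$; Section~\ref{proofmain} is the case $\delta=1/4$. Replace the constants $1/32$ and $1/16$ in~\eqref{hyp} by $\delta/8$ and~$\delta^2$. The bound on $I_4$ is unchanged, and the other three become
\begin{gather*}
I_1\leq(1-2\delta)\|\nabla W\|_{L^2}^2+\frac{\|\uL\|_{L^\infty}^2\|W\|_{L^2}^2}{4(1-2\delta)}\,,\\
I_2\leq\delta\|\nabla W\|_{L^2}^2+\tfrac18t^{-\frac32}\|w\|_{L^2}^2\andf I_3\leq\delta\|\nabla W\|_{L^2}^2\,.
\end{gather*}
So~\eqref{ode} holds with its first term on the right multiplied by $\theta\eqdef(2-4\delta)^{-1}$.

Now rescale so that $A^2+\sqrt{\QL^1/\QL^0}=\delta/16$. The time $T_\delta$ on the right-hand side of Theorem~\ref{exponent} then satisfies $T_\delta^{\frac14}\QL^0e^{\theta B}=\delta^2/32$. Since $A^2<\delta/8$ and $\QL^1<\QL^0$, we can choose $\e$ as in Section~\ref{end}, with $T_\delta$ and $\delta/8$ in place of $\TL$ and~$1/32$. Suppose that $T^*\leq T_\delta$. As long as $t^{\frac14}\|W\|_{L^2}^2\leq\delta^2$, Gronwall's lemma gives $\|W\|_{L^2}^2\leq16\,\QL^0e^{\theta B}$, hence $t^{\frac14}\|W\|_{L^2}^2\leq\delta^2/2$. By continuity $W$ is bounded in $L^2$ on $[0,T^*[$, which again contradicts Proposition~\ref{leray}. \qed

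\appendix
\section{An anisotropic inequality}

The following standard estimate combines the inequality of O. Ladyzhenskaya~\cite{Lad} on horizontal planes with the one dimensional Sobolev inequality in the vertical variable.

\begin{lemma}
Inequality~\eqref{aniso} holds for all functions $a$ and $b$ on~$\R^3$ which take their values in Euclidean spaces and belong to every~$H^k$.
\end{lemma}

\begin{proof}
If $\mathcal H$ is a real Hilbert space and $g$ belongs to $H^1(\R;\mathcal H)$, then for all~$s$
\begin{equation}\label{oneD}
\|g(s)\|_{\mathcal H}^2=\int_{-\infty}^s(g\,|\,g')_{\mathcal H}-\int_s^{\infty}(g\,|\,g')_{\mathcal H}\leq\int_\R\|g\|_{\mathcal H}\|g'\|_{\mathcal H}\,.
\end{equation}
Denote by $L^p_{\rm h}$ the Lebesgue norms in $(x_1,x_2)$ at fixed~$x_3$. Taking $\mathcal H=L^2_{\rm h}$ gives
\[
\sup_{x_3}\|a\|_{L^2_{\rm h}}^2\leq\|a\|_{L^2}\|\partial_3a\|_{L^2}\,.
\]
Applying~\eqref{oneD} to~$b$, once in $x_1$ and once in~$x_2$, gives
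\[
\|b\|_{L^4_{\rm h}}^4\leq\Bigl(\int_\R\sup_{x_1}|b|^2\,dx_2\Bigr)\Bigl(\int_\R\sup_{x_2}|b|^2\,dx_1\Bigr)\leq\|b\|_{L^2_{\rm h}}^2\|\nabla b\|_{L^2_{\rm h}}^2\,.
\]
By the Cauchy--Schwarz inequality, first on each horizontal plane and then in~$x_3$,
\[
\int_{\R^3}|a|\,|b|^2\,dx\leq\int_\R\|a\|_{L^2_{\rm h}}\|b\|_{L^4_{\rm h}}^2\,dx_3\leq\Bigl(\sup_{x_3}\|a\|_{L^2_{\rm h}}\Bigr)\|b\|_{L^2}\|\nabla b\|_{L^2}\,,
\]
and~\eqref{aniso} follows.
\end{proof}

\end{document}
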